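\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Conditions for microlocal range inclusion]{Necessary and sufficient conditions for microlocal inclusion in the range of an operator of principal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

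\begin{abstract}
Wittsten proved that if the range of $Q$ is microlocally contained in the range of an operator $P$ of principal type, then $Q$ is divisible by $P$ to infinite order on the minimal bicharacteristics where condition $(\varPsi)$ fails. We prove the converse for all operators of finite type, and determine for which of them the division can be made exact. For arbitrary operators of principal type we obtain an additional, quantitative necessary condition. It shows that the converse is false in general, even for analytic vector fields.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $P$ be a pseudo-differential operator with principal symbol $p$ on a $C^\infty$ manifold $X$ of dimension $n\ge2$. All operators will be classical and properly supported, and $P$ will be of principal type: $H_p$ is not proportional to the radial vector field where $p=0$. We ask for which operators $Q$ the equation
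\[
Pu=Qg
\]
can be solved microlocally for every sufficiently regular $g$. The products $Q=PE$ have this property, and the problem is to find the others when $P$ is not solvable.

The question goes back to Lewy, who found the first non-solvable operator~\cite{Le} and conjectured that such operators are essentially determined by their ranges. H\"ormander proved a result of this kind for first order differential operators at points where $p=0$ and $\{p,\bar p\}\ne0$~\cite[Section 6.2]{H1}. For $Q=I$ the local problem is decided by the Nirenberg--Treves condition $(\varPsi)$, which forbids $\im ap$ to change sign from $-$ to $+$ along the bicharacteristics of $\re ap$ when $a\neq0$. Its necessity is due to Moyer and H\"ormander~\cite[Section 26.4]{H4}, and its sufficiency to Dencker~\cite{De}.

For general $Q$ the closest result is that of Wittsten~\cite[Theorem 2.19]{Wi}, extended to systems by Dencker and Wittsten~\cite{DW}. If the range of $Q$ is contained in that of $P$ in a neighborhood of a minimal bicharacteristic $\gamma$ on which $(\varPsi)$ fails, then $Q=PE+R$, where the symbol of $R$ vanishes to infinite order on $\gamma$. This leaves open whether the condition is sufficient, and whether $R$ can be taken to be smoothing.

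We answer both questions when $P$ is of finite type, that is, when some iterated Poisson bracket of $\re p$ and $\im p$ is nonzero at each characteristic point (Theorem~\ref{main}). Let $\varSigma$ be the set of points in no neighborhood of which $(\varPsi)$ holds. Then range inclusion is \emph{equivalent} to divisibility to infinite order on $\varSigma$, and the equation can be solved with the subelliptic loss of derivatives. The remainder can always be made smoothing if and only if $|p|$ is bounded below by a power of the distance to $\varSigma$. No regularity of $\varSigma$ or of the characteristic set is assumed. When the latter is a symplectic manifold of codimension two on which the type is constant, the cokernel has long been understood; see~\cite{DS,Sj}.

Without finite type we prove a sufficient condition (Theorem~\ref{suff}) and a new necessary one (Theorem~\ref{wells}). The latter prescribes a rate of vanishing for $R$, and it can force $R$ to vanish at points near which $(\varPsi)$ holds. Consequently the converse of Wittsten's theorem fails for $D_t+itx_1^2D_{x_2}$. We obtain a complete answer for two classes that include operators of infinite type (Corollaries~\ref{mono} and~\ref{prod}), but not for every operator of infinite type.

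We use Wittsten's theorem and the subelliptic estimate of Egorov and H\"ormander~\cite{Eg}, \cite[Chapter 27]{H4} as known results. The main step is to show that the constant in that estimate grows at most polynomially as one approaches $\varSigma$. The quasi-homogeneous models that appear in this step come from the work just cited. The necessary condition is proved, as in~\cite{H4,Wi}, by testing an a priori estimate on approximate solutions. The difference is that we also use these solutions where they are only a power of the frequency below their maximum.

\section{Non-solvable Operators and Their Ranges}

\noindent A \emph{cone} will mean a closed, compactly based conic subset of $T^*(X)\smallsetminus0$, and ``near $K$'' means in some conic neighborhood of $K$. Distances, and inequalities between homogeneous functions, refer to the cosphere bundle with a fixed metric. The operators $P$, $Q$ and $E$ have orders $m$, $m'$ and $m'-m$. We write $\|\cdot\|_{(s)}$ for Sobolev norms and $\|\cdot\|$ for the $L^2$ norm.

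\begin{dfn}[{\cite[Definition 2.1]{Wi}}]\label{range}
We write $\Ran Q\subset\Ran P$ at the cone $K$ if there is an integer $N$ such that for each $g\in H^{\mathrm{loc}}_{(N)}(X)$ some $u\in\mathcal D'(X)$ satisfies $\WF(Pu-Qg)\cap K=\emptyset$.
\end{dfn}

We need a form of~\cite[Lemma 2.3]{Wi} in which $\nu$ and $A$ do not depend on $\kappa$.

\begin{lem}\label{baire}
If $\Ran Q\subset\Ran P$ at $K$, then the same holds at a cone $K'$ containing $K$ in its interior. Moreover, there are an integer $\nu$ and an operator $A$ of order $0$ with $\WF(A)\cap K'=\emptyset$ such that, for every $Y\Subset X$ and every $\kappa$,
\begin{equation}\label{apriori}
\|Q^*v\|_{(-\nu)}\le C_{\kappa,Y}\bigl(\|P^*v\|_{(\nu)}+\|Av\|_{(\nu)}+\|v\|_{(-\kappa)}\bigr),\quad v\in C_0^\infty(Y).
\end{equation}
\end{lem}

\begin{proof}
Choose $B_j$ of order $0$, with compactly supported kernels, so that $\WF(I-B_j)\cap K=\emptyset$ and $\WF(B_j)$ decreases to $K$. The pairs $(g,u)\in H^{\mathrm{loc}}_{(N)}\times H^{\mathrm{loc}}_{(-j)}$ with $B_j(Pu-Qg)\in C^\infty$ form a Fr\'echet space. Since $u$ in Definition~\ref{range} can be given compact support, the images of these spaces under $(g,u)\mapsto g$ cover $H^{\mathrm{loc}}_{(N)}$. By Baire's theorem and the open mapping theorem, the map is open and surjective for some $j$. Put $A=(I-B_j)^*$. Surjectivity gives range inclusion at every cone disjoint from $\WF(A)$.

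Let $g$ have support in a fixed compact set, with $\|g\|_{(N)}\le1$, and write $e=Pu-Qg$. By openness we can choose $u$ so that $\|B_je\|_{(\kappa)}$, and the $H_{(-j)}$ norm of $u$ on any prescribed compact set, are bounded independently of $g$. This also bounds $e$ locally in $H_{(-\nu)}$, where $\nu\ge\max(j,N)$ depends only on $j,N,m,m'$. Now take the supremum over $g$ in
\[
(g,Q^*v)=(u,P^*v)-(e,Av)-(B_je,v).\qedhere
\]
\end{proof}

An operator $R$ is \emph{flat} at a point if all homogeneous terms of its symbol vanish to infinite order there. If $\delta\ge0$ is a Lipschitz function, $R=O(\delta^\infty)$ means that every derivative of every such term is $O(\delta^N)$ for all $N$. It is enough to check this for the terms themselves on a slightly larger set, because Taylor's formula gives
\begin{equation}\label{interp}
|\partial^\alpha u(z)|\le C\Bigl(r^{-|\alpha|}\sup_{B(z,r)}|u|+r^{L-|\alpha|}\|u\|_{C^L}\Bigr),\quad |\alpha|<L.
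\end{equation}
The terms of the symbol of a product, an adjoint, or a conjugate by Fourier integral operators are finite combinations of derivatives of the original terms. Both notions are therefore preserved by these operations.

We recall some facts from~\cite[Section 2]{Wi}. Denote the variables in $\R^n$ by $(t,x)\in\R\times\R^{n-1}$ and their duals by $(\tau,\xi)$, and put $w=(x,\xi)$. Consider a characteristic point, or a compact one dimensional bicharacteristic interval with injective regular projection in $S^*(X)$. By composition with elliptic Fourier integral operators, which respects Definition~\ref{range}, one obtains in a conic neighborhood $\varOmega$ the \emph{normal form}
\begin{equation}\label{normal}
P=D_t+iF(t,x,D_x),\qquad Q=PE+R(t,x,D_x).
\end{equation}
Here the symbols of $F$ and $R$ are independent of $\tau$, and $F$ has a real principal symbol $f(t,w)$ of degree $1$.

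A \emph{segment} is a set $\{(t,x,0,\xi):a\le t\le b\}$ with $a\le b$. It is a \emph{minimal bicharacteristic} if each of its neighborhoods contains a segment on which $f$ changes sign from $-$ to $+$, and no proper subsegment has this property. The notion does not depend on the normal form. Every segment on which $f$ changes sign from $-$ to $+$ contains a minimal bicharacteristic, and $f$ vanishes to infinite order on those of positive length~\cite[Proposition 2.12]{Wi}. The minimal bicharacteristics that are single points form the set $\varSigma=\varSigma(p)$ of the introduction. It is closed in the region where $P$ is of principal type.

\begin{thm}[{Wittsten~\cite[Theorem 2.19]{Wi}}]\label{witt}
Let $P$ be of principal type near $K$, let $\Ran Q\subset\Ran P$ at $K$, and let $\gamma$ be a minimal bicharacteristic in the interior of $K$. Then $Q-PE_\gamma$ is flat on $\gamma$ for some $E_\gamma$.
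\end{thm}

For $k\ge1$ let $\mu_k$ be the sum of the absolute values of all the iterated brackets $\{p_1,\{p_2,\dots,p_r\}\dots\}$ with $1\le r\le k+1$ factors $p_i\in\{\re p,\im p\}$. We say that $p$, or $P$, is \emph{of type at most $k$} where $\mu_k\ne0$. Set
\[
d_\varSigma=\min(1,\dist(\cdot,\varSigma)),\qquad \delta_k=\min(d_\varSigma,\mu_k).
\]
Up to locally bounded factors, these Lipschitz functions are invariant under canonical transformations and under multiplication of $p$ by nonvanishing symbols. Our main result is the following.

\begin{thm}\label{main}
Let $P$ be of principal type near the cone $K$.

\emph{(a)} If $\Ran Q\subset\Ran P$ at $K$, then there are a conic neighborhood $U$ of $K$ and a single operator $E$ such that $Q-PE$ is flat on all minimal bicharacteristics in $U$.

\emph{(b)} If $P$ is of type at most $k$ on $K$, the following are equivalent.
\begin{itemize}
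\item[(i)] $\Ran Q\subset\Ran P$ at $K$.
\item[(ii)] For some $E$, the operator $Q-PE$ is flat at all points of $\varSigma$ near $K$.
\item[(iii)] For all $s\in\R$ and $g\in H^{\mathrm{loc}}_{(s)}$ there is a $u\in H^{\mathrm{loc}}_{(s+m-m'-k/(k+1))}$ with $\WF(Pu-Qg)\cap K=\emptyset$.
\end{itemize}

\emph{(c)} Let $P$ be as in \emph{(b)}. In order that for every $Q$ satisfying \emph{(i)} there be an $E$ with $\WF(Q-PE)\cap K=\emptyset$, it is necessary and sufficient that
\begin{equation}\label{loj}
|p|\ge c\,d_\varSigma^N\quad\text{near $K$, for some }c>0\text{ and }N.
\end{equation}
\end{thm}

Part (a) is a rather direct consequence of Theorem~\ref{witt} and Lemma~\ref{baire}. The implication from (ii) to (iii) rests on the next theorem, which does not require finite type and is proved in Section~\ref{secsuff}.

\begin{thm}\label{suff}
Let $P$ be of principal type near $K$. If $Q-PE=O(\delta_k^\infty)$ near $K$ for some $E$ and some $k\ge1$, then condition \emph{(iii)} of Theorem~\ref{main} holds.
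\end{thm}

To state the additional necessary condition we use a small constant $c_n>0$. It depends only on $n$ and is fixed in Section~\ref{secwells}.

\begin{dfn}
Let $P$ be in normal form in $\varOmega\supset U$, and let $M\ge1$ and $0<\eps<1$. A point $(t_0,w)$ with $|\xi|=1$ \emph{lies in an $(M,\eps)$-well in $U$} if there is a segment in $U$ through it, with $a<t_0<b$, such that $\varPhi(t)=\int_{t_0}^tf(s,w)\,ds$ satisfies
\begin{equation}\label{well1}
\varPhi(a)\ge\eps,\qquad\varPhi(b)\ge\eps,\qquad\varPhi\ge-M\eps\ \text{ on }[a,b],
\end{equation}
and
\begin{equation}\label{well2}
\int_a^b|f'_w(t,w)|\,dt\le c_n\eps^{1/2},\qquad\int_a^b|f''_{ww}(t,w)|\,dt\le c_n.
\end{equation}
\end{dfn}

The point need not be at the bottom of the well, and it need not be characteristic.

\begin{thm}\label{wells}
Suppose that \eqref{normal} holds in $\varOmega$ and that $\Ran Q\subset\Ran P$ at a cone $K\subset\varOmega$. Then $K$ has a conic neighborhood $U$ with the following property. For every homogeneous term $r$ of the symbol of $R$ and all $\alpha,M,N$, there is a constant $C$ such that
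\[
|\partial^\alpha r(t_0,w)|\le C\eps^N
\]
whenever $(t_0,w)$ lies in an $(M,\eps)$-well in $U$.
\end{thm}

We take these two theorems for granted in the rest of this section.

\begin{proof}[Proof of Theorem~\ref{main}]
For (a), apply Theorem~\ref{witt} at the cone $K'$ of Lemma~\ref{baire}, shrunk if necessary, and then use Lemma~\ref{single}. In (b), it is clear that (iii) implies (i), and (i) implies (ii) by (a). If (ii) holds, then $Q-PE=O(d_\varSigma^\infty)$ near $K$ by Taylor's formula. Since $\mu_k$ is bounded below there, Theorem~\ref{suff} gives (iii).

If \eqref{loj} and (i) hold, we get $Q-PE=O(|p|^\infty)$, and Lemma~\ref{divide} removes the remainder. If \eqref{loj} fails, there are points $\rho_j\to\rho\in K$ with $|p(\rho_j)|<d_j^j/j$, where $d_j=d_\varSigma(\rho_j)$. In particular $p(\rho)=0$. If $\rho\notin\varSigma$, let $q$ be a cutoff function with $q(\rho)=1$ and support disjoint from $\varSigma$. If $\rho\in\varSigma$, then $d_j\to0$, and along a subsequence the balls $B(\rho_j,d_j/2)$ are disjoint. Take cutoff functions $\chi_j$ in these balls with $\chi_j(\rho_j)=1$ and $\partial^\alpha\chi_j=O(d_j^{-|\alpha|})$, and put $q=\sum d_j^{j/2}\chi_j$. In both cases $q$ is smooth and flat on $\varSigma$, and it is not a bounded multiple of $p$ near $\rho$. The operator with symbol $q$ in local coordinates satisfies (ii), hence (i), but it has no exact factorization at $\rho$.
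\end{proof}

\begin{rmk}
Lower order terms enter the proof of Theorem~\ref{suff} only through their norms, and Lemmas~\ref{baire} and~\ref{single} hold for matrices. With~\cite{DW} in place of Theorem~\ref{witt}, parts (a) and (b) therefore extend to square systems with principal symbol $p\,\mathrm{Id}$.
\end{rmk}

We can now say exactly how far an operator of finite type is determined by its range.

\begin{cor}
Let $P$ and $\tilde P$ be of principal type and of finite type near $K$. Each range is contained in the other at $K$ if and only if, near $K$, we have $\varSigma(p)=\varSigma(\tilde p)$ and $\tilde P-PE$ is flat on this set for some $E$ which is non-characteristic on it.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{main}(b), using a parametrix of $E$ for one of the inclusions. Conversely, both inclusions hold at every ray $\rho$ near $K$ by Lemma~\ref{baire}. If $\rho\notin\varSigma(\tilde p)$, then (iii) holds at $\rho$ for the pair $\tilde P,I$. Hence $\Ran I\subset\Ran P$ at $\rho$, and $\rho\notin\varSigma(p)$ by (ii). By symmetry the two sets agree. There are operators $E,\tilde E$ such that $\tilde P-PE$ and $P-\tilde P\tilde E$ are flat on this set. Their principal symbols make $p(1-e\tilde e)$ flat, so $e\tilde e=1$ there because $dp\ne0$.
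\end{proof}

In the next two corollaries, \eqref{normal} holds near a characteristic ray $\rho$ given by $t=\tau=0$, $w=w_0$. By Theorem~\ref{main}(a) and Lemma~\ref{single}, range inclusion at $\rho$ implies that $R$ is flat on $\varSigma$ near $\rho$. We shall use Glaeser's inequality $|\phi'|\le C\phi^{1/2}$, valid locally for smooth $\phi\ge0$.

\begin{cor}\label{mono}
Suppose that $f$ is strictly increasing in $t$ near $\rho$. Then $\Ran Q\subset\Ran P$ at $\rho$ if and only if $\rho\notin\WF(Q-PE')$ for some $E'$.
\end{cor}

\begin{proof}
Sufficiency is clear. For necessity it is enough, by Lemma~\ref{divide}, to show that $R=O(|f|^\infty)$. All characteristic points near $\rho$ belong to $\varSigma$, so $R$ is flat where $f=0$. Fix a small $T>0$, let $(t_0,w)$ be close to $(0,w_0)$, and suppose that $\mu=|f(t_0,w)|>0$. If $|f'_w(t_0,w)|\ge\mu^{1/3}$, then $f$ has a zero within distance $2\mu^{2/3}$, and flatness gives the required bound.

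Otherwise, Glaeser's inequality for $\pm(f(t,\cdot)-f(t_0,\cdot))$ gives
\[
|f'_w(t,w)|\le C\bigl(\mu^{1/3}+|f(t,w)|^{1/2}\bigr).
\]
Put $\eps=\mu^{1/2}$. The function $\varPhi$ is convex, so $\varPhi\ge-2T\mu\ge-\eps$ on $[-T,T]$, while $\varPhi(\pm T)$ has a positive lower bound. Choose $a<t_0<b$ with $\varPhi(a)=\varPhi(b)=\eps$. Then $\int_a^b|f|\,dt\le4\eps$, so the integrals in \eqref{well2} are at most $C(T\eps)^{1/2}$ and $CT$. For small $T$ we have a $(1,\eps)$-well, and Theorem~\ref{wells} applies.
\end{proof}

\begin{cor}\label{prod}
Let $f=\phi(w)g(t,w)$, where $\phi\ge0$ is positive on a dense set, $\phi(w_0)=0$, and $g(t,w_0)=ct^k+O(t^{k+1})$ with $c>0$ and $k$ odd. Then $\Ran Q\subset\Ran P$ at $\rho$ if and only if, near $\rho$, the operator $R$ is flat on $\varSigma$ and $R=O(\phi^\infty)$.
\end{cor}

\begin{proof}
Since $\mu_k\ge|\partial_t^kf|\ge c\phi/2$ near $\rho$, sufficiency follows from Theorem~\ref{suff}. For necessity fix a small $T$, and let $(t_0,w)$ be close to $(0,w_0)$ with $\phi(w)>0$. Then \eqref{well1} holds on $[-T,T]$ with $M=1$ and $\eps=cT^{k+1}\phi(w)/(2k+2)$. The integrals in \eqref{well2} are at most $C(T^{k+1}\phi^{1/2}+T\phi)$ and $CT$, so \eqref{well2} holds as well. Theorem~\ref{wells} and continuity give $R=O(\phi^\infty)$.
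\end{proof}

\begin{ex}
The remainder in Theorem~\ref{witt} cannot in general be made smoothing. The operator $P=D_t+it(t-x)^2D_x$ in $\R^2$ is of type at most $3$, and $\varSigma=\{t=\tau=0,\ \xi>0\}$. If $Q$ is multiplication by $e^{-1/t^2}$, then $\Ran Q\subset\Ran P$ at every cone. But $Q$ does not vanish at the characteristic points with $t=x\ne0$, and these accumulate at $\varSigma$.
\end{ex}

\begin{ex}
Finite type cannot be dropped from Theorem~\ref{main}(b). For $P=D_t+itx_1^2D_{x_2}$ in $\R^3$, the minimal bicharacteristics near $\rho=(0,dx_2)$ lie in $t=0$. Thus $Q=e^{-1/t^2}$ is flat on all of them, but range inclusion at $\rho$ fails by Corollary~\ref{prod}. Even flatness on the whole characteristic set is insufficient: apply Corollary~\ref{mono} to $P=D_t+ite^{-1/t^2}D_x$ and $Q=e^{-1/|t|}$ at $(0,dx)$.
\end{ex}

\section{Proof of Theorem~\ref{suff}}\label{secsuff}

\noindent Call a real function $f(t,w)$ \emph{admissible} in a convex set if there are no points of the set with $t_1<t_2$ and $f(t_1,w)<0<f(t_2,w)$. This property passes to pointwise limits. We use the subelliptic theorem in the following form.

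\begin{thm}[{Egorov, H\"ormander; see \cite[Sections 27.1--27.2, Theorem 27.1.11]{H4}}]\label{egorov}
Let $L$ be a first order operator with principal symbol $\tau-if(t,w)$ near $\rho$. Suppose that $f$ is admissible near $\rho$ and that $\tau+if$ is of type at most $k$ at $\rho$. Then there is an operator $B$ of order $0$, non-characteristic at $\rho$, such that
\[
\|Bv\|_{(1/(k+1))}\le C(\|Lv\|+\|v\|)
\]
for all smooth $v$ with support in a fixed compact set.
\end{thm}

We write $\Op(a)$ for the semiclassical Weyl quantization with parameter $h$. We use freely the calculus and $L^2$ bounds for symbols with $\partial^\alpha a=O(h^{-|\alpha|/4})$; see~\cite[Chapter 4]{Zw}. The definition of $\mu_k$ makes sense for these non-homogeneous symbols. The first step is to deduce from Theorem~\ref{egorov} a statement about sequences of symbols.

\begin{lem}\label{uniform}
Let $f_j$ be admissible in the unit ball and converge there to $f_\infty$ in $C^\infty$. Suppose that $\tau+if_\infty$ is of type at most $k$ at $0$, and let $h_j\to0$. Then there are a constant $C$ and a cutoff function $\chi$, equal to $1$ near $0\in\R^{2n}$, such that for infinitely many $j$, with $h=h_j$,
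\[
h^{k/(k+1)}\|\Op(\chi)v\|\le C\bigl(\|\Op((\tau-if_j)\chi)v\|+h\|v\|\bigr),\quad v\in L^2.
\]
\end{lem}

\begin{proof}
Multiply the $f_j$ by a fixed nonnegative cutoff function equal to $1$ near $0$, and pass to a subsequence with $h_j\le2^{-4j}$. Lemma~\ref{curve} gives a smooth admissible family $G(t,w,y)$ which equals $f_\infty$ for $y=0$ and $f_{j(l)}$ for $y\in J_l$. Add two variables $y,z\in\R$, with duals $\eta,\zeta$. Let $L$ have principal symbol $\tau-i\zeta G(t,x,\xi/\zeta,y)$ near $\rho=(0,dz)$. Its brackets at $\rho$ are those of $\tau-if_\infty$ at $0$, so Theorem~\ref{egorov} applies.

We test the estimate on
\[
V=(\psi\Op(\chi)v)(t,x)\,\phi_l(y)\,\phi(z)e^{iz/h},\qquad h=h_{j(l)}.
\]
Here $\psi\in C_0^\infty$ equals $1$ near the projection of $\supp\chi$, the function $\phi\in C_0^\infty$ has norm $1$, and $\phi_l$ is a normalized copy of $\phi$ rescaled to $J_l$. Note that $|J_l|\ge h^{1/4}/3$. If $\chi$ and $\phi$ are supported close to $0$ and $l$ is large, then modulo $O(h^\infty)\|v\|$ the function $V$ is microlocalized at frequency about $h^{-1}$, in a region where $B$ is non-characteristic. Hence
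\[
\|BV\|_{(1/(k+1))}\ge ch^{-1/(k+1)}\|\Op(\chi)v\|-C\|v\|.
\]
Since $(hD_z-1)V=O(h)\|v\|$, we may put $\zeta=1$ in the symbol of $hL$ with an error $O(h)\|v\|$. The resulting operator contains $y$ only as a parameter, and $y\in J_l$ on $\supp V$. Thus $h\|LV\|\le\|\Op((\tau-if_{j(l)})\chi)v\|+Ch\|v\|$, and the lemma follows.
\end{proof}

The next proposition gives polynomial dependence on the size of the ball in which $f$ is admissible. Fix $\chi\in C_0^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$, and write $\chi_{\rho,r}=\chi((\cdot-\rho)/r)$.

\begin{prop}\label{poly}
Let $k\ge1$, and let $p\in C_0^\infty(\R^{2n})$ equal $\tau+if(t,w)$ in an open set $V$, with $f$ real. There is an integer $N\ge4(k+1)$ with the following property. Suppose that $0<\delta\le1/N$, $B(\rho,\delta)\subset V$, $\mu_k(\rho)\ge\delta$, and $f$ is admissible in $B(\rho,\delta)\cap\{\tau=0\}$. Then for $0<h\le\delta^{N^2}$ and $v\in L^2$,
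\begin{equation}\label{polyest}
\|v\|\le\delta^{-N}h^{-k/(k+1)}\|\Op(\bar p)v\|+h^{-1}\|v-\Op(\chi_{\rho,\delta^N})v\|.
\end{equation}
\end{prop}

\begin{proof}
If not, then for every large $N=j$ there is a counterexample $\rho_j,\delta_j,h_j,v_j$ with $\|v_j\|=1$. We suppress the index $j$ and pass to subsequences freely.

\emph{Step 1: orders of magnitude.} Call a sequence of numbers \emph{moderate} if it is $O(\delta^{-M})$ for some $M$, \emph{negligible} if it is $O(\delta^M)$ for all $M$, and \emph{essential} if both it and its reciprocal are moderate. A moderate sequence has a negligible or an essential subsequence. Positive powers of $h$ are negligible. Call a sequence of symbols moderate if $|\partial^\alpha a|\le C_\alpha\delta^{-M(1+|\alpha|)}$ for some $M$ and all $\alpha$. For such symbols $\|\Op(a)\|\le C\sup|a|$ up to a negligible term. We write $O_*(h)$ for a quantity bounded by $h$ times a moderate sequence.

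The failure of \eqref{polyest} shows that $h^{-k/(k+1)}\|\Op(\bar p)v\|$ is negligible and that $\|v-\Op(\chi_{\rho,\delta^j})v\|\le h$. Since $\delta^j\ge h^{1/j}$, it follows that $\Op(a)v=O_*(h)$ if $a$ is moderate and vanishes in a ball about $\rho$ of essential radius. Splitting $\bar p-\bar p(\rho)$ by means of $\chi_{\rho,\delta^M}$, we get $\|(\Op(\bar p)-\bar p(\rho))v\|=O(\delta^M)$ for every $M$. So $p(\rho)$ is negligible, and in particular so is the $\tau$ coordinate of $\rho$. Translate $t$ and $w$ so that they vanish at $\rho$. Then $f(0)$ is negligible, and:
\begin{itemize}
\item[(1)] $p$ is moderate, and in a ball about $0$ of essential radius it equals $\tau+if(t,w)$ with $f$ admissible;
\item[(2)] $\mu_k(0)$ is essential;
\item[(3)] $\|v\|=1$, and $\Op(a)v=O_*(h)$ if $a$ is moderate and vanishes in a ball about $0$ of essential radius;
\item[(4)] $h$ and $h^{-k/(k+1)}\|\Op(\bar p)v\|$ are negligible.
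\end{itemize}
Let $T$ be a linear map with $T^{\pm1}$ moderate which multiplies the symplectic form by $\omega>0$, and let $c>0$ be essential. Properties (2)--(4) persist if we replace $p$ by $c\,p\circ T$, $h$ by $h/\omega$, and $v$ by its image under the corresponding unitary operator (a metaplectic operator and a dilation). We shall only use such changes when they also preserve (1).

\emph{Step 2: weights.} By a diagonal argument, repeated after each change of variables, we may assume that every Taylor coefficient of $f$ at $0$ is negligible or essential. A monomial is called essential if its coefficient is.

We shall twice use the following rescaling. Give the variables weights in $\frac12\mathbb Z$, all at least $1$, and suppose that all essential monomials have weight at least $d$. Multiply each variable by $\lambda^{\text{weight}}$, and divide $f$ by $\lambda^d$. Essential constants chosen in advance may be included in these factors. If $\lambda$ is a sufficiently high power of $\delta$, then the essential terms of weight $d$ are independent of $\lambda$, and the rest tends to $0$ in $C^\infty$ on compact sets. Indeed, negligible terms stay negligible, and terms of higher weight gain at least $\lambda^{1/2}$. For an integer $L>d$, the Taylor remainder of order $L$ has derivatives $O(\lambda^{-d}(\lambda\delta^{-M})^{\max(L,|\alpha|)})$, with $M$ independent of $\lambda$ and $\alpha$.

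Write $f\sim\sum t^if_i(w)$. Let $d_0\ge1$ be the minimum of $k+1$ and the indices $i$ for which $f_i(0)$ is essential. Let $s\le\infty$ be the least $i$ for which $|df_i(0)|$ is essential.

\emph{Case A: $d_0\le2s$.} Put $d=d_0$, and give $t,\tau,w$ the weights $1,d,(d+1)/2$. Every essential monomial of $f$ other than $t^d$ then has weight greater than $d$.

\emph{Case B: $d_0\ge2s+1$.} We first straighten $f_s$. After an isotropic dilation by a high power of $\delta$ and an orthogonal symplectic change of $w$, we have
\[
f_s=f_s(0)+c(\xi_1+g),
\]
where $c>0$ is essential, $g=O(|w|^2)$, and $g\to0$ in $C^\infty$ on compact sets. Following Moser's method, solve
\[
\{b_\theta,\xi_1+\theta g\}=-g,\qquad b_\theta|_{x_1=0}=0,\qquad0\le\theta\le1,
\]
in a fixed ball, and cut off $b_\theta$. Then $b_\theta=O(|w|^3)$, and $b_\theta$ is bounded in $C_0^\infty$. Its time one flow $\varkappa$ fixes $0$ and satisfies $(\xi_1+g)\circ\varkappa=\xi_1$ near $0$. The unitary propagator $\mathcal U$ of $\Op(b_\theta)$ satisfies $\mathcal U^*\Op(a)\,\mathcal U=\Op(a\circ\varkappa)+O_*(h)$ for moderate $a$, since the error in~\cite[Theorem 11.1]{Zw} involves finitely many derivatives of $a$. So (1)--(4) hold for $p\circ\varkappa$ and $\mathcal U^*v$. A symplectic scaling of $(x_1,\xi_1)$ now gives $f_s=f_s(0)+\xi_1$. The numbers $s$ and $d_0$ are unchanged, and $t^s\xi_1$ is the only essential monomial in which $t$ has exponent $s$.

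Let $d$ be the minimum of $k+1$ and the numbers $i+(s+1)l$ for which $t^ix_1^l$ is essential. Considering $l=0$, $l=1$ and $l\ge2$ separately, we see that $d\ge2s+1$. Write $w=(x_1,\xi_1,w'')$, and give
\[
t,\ \tau,\ x_1,\ \xi_1,\ w''\quad\text{the weights}\quad1,\ d,\ s+1,\ d-s,\ (d+1)/2.
\]
We claim that every essential monomial has weight greater than $d$, except $t^s\xi_1$ and the monomials $t^ix_1^l$ of weight $d$. This is clear for monomials of degree at least two in $(\xi_1,w'')$, since $d-s\ge(d+1)/2$. For $t^ix_1^l\xi_1$ it follows from the definition of $s$.

There remain the essential monomials $t^ix_1^lu$, where $u$ is a component of $w''$. If there are any, let $e$ be the least value of $i+(s+1)l$ among them, and fix a component $u$ for which it is attained. Then $e\ge s+1$. If the claim is false, then $2e+1\le d$. Set the other components of $w''$ equal to $0$, and change the weights of $u$ and $\xi_1$ to $e+\frac12$ and $2e+\frac12-s$. The lowest essential weight is now $2e+\frac12$, and the terms of that weight are $t^s\xi_1+G(t,x_1)u$. Rescale, with an essential factor in $u$ that normalizes the coefficients of $G$. In the limit we obtain a polynomial
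\[
t^s\xi_1+G_\infty(t,x_1)u,\qquad G_\infty\ne0,
\]
which is admissible everywhere. As it is odd in $(\xi_1,u)$, it cannot change sign in $t$ in either direction. This forces $G_\infty/t^s$ to be independent of $t>0$. But $G_\infty$ has no term in which $t$ has exponent $s$, so the claim is proved.

\emph{Step 3: the limit.} In both cases $\tau$ and the essential monomials of $f$ have weight at least $d$, and the Poisson bracket lowers weights by $d+1$. Modulo negligible coefficients, a bracket with $r$ factors therefore contains only monomials of weight at least $rd-(r-1)(d+1)=d+1-r$. If $d=k+1$, this makes $\mu_k(0)$ negligible, contrary to (2). Hence $d\le k$, and there are essential monomials $t^ix_1^l$ of weight $d$, with $l=0$ in Case A. Let $c$ be the largest modulus of their coefficients. In Case B replace $p$ by
\[
c^{-1}\lambda^{-d}\,p\bigl(\lambda t,\ c\lambda^d\tau,\ \lambda^{s+1}x_1,\ c\lambda^{d-s}\xi_1,\ (c\lambda^{d+1})^{1/2}w''\bigr),
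\]
where $\lambda$ is a high power of $\delta$. In Case A do the same, treating all of $w$ like $w''$. The symplectic form is multiplied by $c\lambda^{d+1}$, so (1)--(4) persist. The new $f$ is admissible in the unit ball and converges there in $C^\infty$ to
\[
f_\infty=\pm t^d\qquad\text{or}\qquad f_\infty=t^s\xi_1+G(t,x_1),
\]
where $G\ne0$ has weight $d$ and no term in which $t$ has exponent $s$.

The symbol $\tau+if_\infty$ is of type at most $d$ at $0$. This is obvious in the first case. In the second, $g=\partial_t^sf_\infty/s!$ equals $\xi_1$ when $t=0$. If $t^ix_1^l$ occurs in $G$, then
\[
H_g^l\,\partial_t^if_\infty(0)=\partial_{x_1}^l\partial_t^iG(0)\ne0,
\]
and by the Jacobi identity the left side is a combination of brackets with $l(s+1)+i+1=d+1$ factors.

We may thus apply Lemma~\ref{uniform}. By (3) the cutoff function can be removed with an error $O_*(h)$, so
\[
h^{k/(k+1)}\le C\|\Op(\bar p)v\|+O_*(h)
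\]
along a subsequence. This contradicts (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Put $R=Q-PE$ and $\sigma=s+m-m'-k/(k+1)$, and take $Y\Subset X$ with $K\subset T^*(Y)$. Call a seminorm $q$ on $C_0^\infty(Y)$ \emph{smoothing} if $q(v)\le C_\kappa\|v\|_{(-\kappa)}$ for all $\kappa$. It suffices to prove that
\begin{equation}\label{dual}
\|\varTheta^*R^*v\|_{(-s)}\le C\|P^*v\|_{(-\sigma)}+q(v),
\end{equation}
with $q$ smoothing, when $\varTheta$ has order $0$ and $\WF(\varTheta)$ is close to a given ray in $K$. Indeed, a partition of unity then gives \eqref{dual} with $\varTheta=I$ near $K$. For compactly supported $g\in H_{(s)}$, the Hahn--Banach theorem gives $(R\varTheta g,v)=(u,P^*v)+(e,v)$ with $u\in H_{(\sigma)}$ and $|(e,v)|\le Cq(v)$. Thus $e\in C^\infty(Y)$, and $u+Eg$ is the required solution.

At a non-characteristic ray \eqref{dual} is an elliptic estimate. At a characteristic ray we prove it with $\varTheta_1P^*v$ on the right, where $\WF(\varTheta_1)\subset\varOmega$. This form is invariant, so we may assume that $P$ is in normal form and that $R$ has order $0$.

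Choose $\theta,\theta_1,\theta_2\in C_0^\infty(\varOmega)$, each equal to $1$ near the support of the preceding one, with $\theta=1$ near $\WF(\varTheta)\cap\{\frac12\le|(\tau,\xi)|\le2\}$. Then
\[
L_h=h\Op(\theta_1)P^*=\Op(\theta_1\bar p+ha),\qquad\Op(\theta)R^*=\Op(r)+O(h^\infty),
\]
where $a$ has bounded derivatives, $\supp r\subset\supp\theta$, and $\partial^\alpha r=O((\delta_k+h)^M)$ for all $\alpha$ and $M$. Let $N$ be given by Proposition~\ref{poly} for $\theta_1p$.

Let $\rho\in\supp\theta$ and $\delta_k(\rho)\ge C_0\delta$, with $C_0$ large. Then $\delta_k>0$ in $B(\rho,\delta)$. This ball contains no minimal bicharacteristic, for $d_\varSigma$ vanishes on those of length zero and $\mu_k$ on the others. So $f$ is admissible in $B(\rho,\delta)\cap\{\tau=0\}$, and the proposition applies when $h\le\delta^{N^2}$.

Take cutoff functions $\chi_0,\chi_1,\dots$ at scale $\delta^N$, equal to $1$ in $B(\rho,\delta^N/4)$ and supported in $B(\rho,\delta^N/3)$, with $\chi_{l+1}=1$ near $\supp\chi_l$. The operator $\Op(\theta_1\bar p)\Op(\chi_l)-\Op(\chi_l)L_h$ has norm $O(h\delta^{-N})$. Modulo $O(h^\infty)$ it is unchanged by composition with $\Op(\chi_{l+1})$ on the right. Since $\delta^{-2N}\le h^{-1/(2k+2)}$, the estimate \eqref{polyest} for $\Op(\chi_l)v$ gives
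\begin{align*}
\|\Op(\chi_l)v\|\le{}&C_l\delta^{-N}h^{-k/(k+1)}\|L_hv\|\\
&+C_lh^{1/(2k+2)}\|\Op(\chi_{l+1})v\|+O(h^\infty)\|v\|.
\end{align*}
By iteration we obtain, uniformly in $\rho$ and $\delta$,
\begin{equation}\label{local}
\|\Op(\chi_0)v\|\le C\delta^{-N}h^{-k/(k+1)}\|L_hv\|+C_Mh^M\|v\|
\end{equation}
for all $M$. Here $C$ is independent of $M$: the later steps add $o(1)$ to it as $h\to0$, and for $h$ bounded below we can increase $C_M$ instead.

Decompose $r$ by a partition of unity into parts supported where $C_0\delta\le\delta_k\le8C_0\delta$, with $\delta\ge h^{1/N^2}$ dyadic, and a remainder supported where $\delta_k\le Ch^{1/N^2}$. The remainder is $O(h^\infty)$ with all its derivatives. Cut each part into $O(\delta^{-2nN})$ pieces $r'$, supported in balls of radius $\delta^N/8$ centered in the support of that part. All derivatives of $r'$ are $O(\delta^\infty)$, and $\Op(r')=\Op(r')\Op(\chi_0)+O(h^\infty)$. Hence \eqref{local} can be summed over all pieces, and
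\[
\|\Op(\theta)R^*v\|\le Ch^{-k/(k+1)}\|L_hv\|+O(h^\infty)\|v\|.
\]
Applying this to $\Op(\theta_2)v$ gives
\[
\|\Op(\theta)R^*v\|\le Ch^{1/(k+1)}\|\Op(\theta_1)P^*v\|+q_h(v),
\]
with seminorms satisfying $q_h(v)\le C_\kappa h^\kappa\|v\|_{(-\kappa)}$ for all $\kappa$. Multiply by $h^s$, square, and sum over dyadic $h$. The Littlewood--Paley description of the Sobolev norms then yields \eqref{dual} in the required form.
\end{proof}

\section{Proof of Theorem~\ref{wells}}\label{secwells}

\noindent We have $\Ran R\subset\Ran P$ at $K$. After composing on the right with a power of $|D_x|$, we may assume that $R$ has order $0$. Take $K'$, $\nu$ and $A$ from Lemma~\ref{baire} for $R$, and let $\overline U$ lie in the interior of $K'\cap\varOmega$. In $\varOmega$ we have $iP^*=\partial_t+F^*$. Let $s_i(t,w)$ be the term of degree $-i$ in the symbol of $R^*$.

Consider an $(M,\eps)$-well, where we may assume that $\eps$ is small. To leave room for a perturbation at the end, we allow $2c_n$ in \eqref{well2}, and we only require the segment to be close to $U\cap\{|\xi|=1\}$. Fix a large integer $\varLambda$ divisible by $3$, and let $h$ be any small number with
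\begin{equation}\label{hchoice}
\varLambda\ell\le\eps/h\le2\varLambda\ell,\qquad\ell=\log(1/h).
\end{equation}
These values of $h$ include an interval $[h_1,2h_1]$ with $h_1\le\eps$. Constants may depend on $M$ and $\varLambda$, but not on the well or on $h$.

Shrink $[a,b]$ so that $\varPhi\le\eps$ on it, with equality at the end points. Starting from any $t$ and moving in the direction in which $\varPhi$ decreases, we reach a critical point before leaving $[a,b]$. Since $\varPhi''$ is bounded and $\varPhi\ge-M\eps$, it follows that
\begin{equation}\label{slope}
|\varPhi'|\le C\eps^{1/2}\quad\text{on }[a,b].
\end{equation}

We construct an approximate solution of $P^*v=0$ as a Gaussian times a polynomial, in the manner of~\cite{Ha}. Write $w=(y,\eta)$, and define a unitary operator by
\[
W\phi(x)=h^{-(n-1)/4}e^{i\eta\cdot x/h}\phi(z),\qquad z=(x-y)/h^{1/2}.
\]
Taylor expansion of the symbol gives
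\[
W^{-1}F^*W\sim h^{-1}f(t,w)+\sum_{l\ge-1}h^{l/2}T_l(t,z,D_z),
\]
where $T_l$ is a polynomial of degree at most $l+2$. The remainder after the terms with $l<L$ is $O(h^{L/2})$ from $\mathcal S$ to $L^2$. Here $T_{-1}$ is the linear form $f'_w$, and $T_0$ is the quadratic form $\frac12f''_{ww}$ plus a bounded function $f_0(t)$.

The function
\[
G(t,z)=\exp\bigl(-\varPhi(t)/h+c(t)+\beta(t)\cdot z-\tfrac12Z(t)z\cdot z\bigr)
\]
is annihilated by $\mathcal L=\partial_t+h^{-1}f+h^{-1/2}T_{-1}+T_0$ provided that
\begin{align*}
Z'&=f_{xx}+i(f_{x\xi}Z+Zf_{\xi x})-Zf_{\xi\xi}Z,\\
\beta'&=-h^{-1/2}(f_x+iZf_\xi)+(if_{x\xi}-Zf_{\xi\xi})\beta,\\
c'&=ih^{-1/2}f_\xi\cdot\beta+\tfrac12f_{\xi\xi}\beta\cdot\beta-\tfrac12\operatorname{tr}(f_{\xi\xi}Z)-f_0.
\end{align*}
Take $Z=I$, $\beta=0$ and $c=0$ at $t_0$. If $c_n$ is small, then by \eqref{well2} and Gronwall's inequality the solution exists on $[a,b]$ and satisfies
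\[
|Z-I|\le\tfrac12,\qquad2|\beta|^2+|c|\le C_nc_n^2\eps/h+C,
\]
where $C_n$ depends only on $n$. We fix $c_n$ so that also $C_nc_n^2\le1/4$. Then
\begin{equation}\label{gauss}
|G|\le C\exp\bigl(-\varPhi/h+\eps/(4h)-|z|^2/8\bigr).
\end{equation}

We have $G^{-1}\mathcal LG=\partial_t+\mathcal T$, where
\[
\mathcal T=\bigl(h^{-1/2}f_\xi+f_{\xi x}z+if_{\xi\xi}(Zz-\beta)\bigr)\cdot D_z+\tfrac12f_{\xi\xi}D_z\cdot D_z.
\]
On polynomials of bounded degree, $\mathcal T$ is block triangular with respect to the degree. The diagonal blocks are $O(1)$ in $L^1(dt)$, and the others are $O(\ell^{1/2})$ by \eqref{well2}. The solution operator of $\partial_t+\mathcal T$ is therefore bounded by a power of $\ell$. Starting from $\phi_0=1$, solve
\[
(\partial_t+\mathcal T)\phi_i=-\sum_{l=1}^iG^{-1}T_l(G\phi_{i-l}),\qquad\phi_i(t_0)=0.
\]
The $\phi_i$ are polynomials in $z$ whose coefficients are bounded by powers of $\ell$.

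Let $\chi\in C_0^\infty(a,b)$ equal $1$ on $[a+h^{1/2},b-h^{1/2}]$, with $\chi^{(i)}=O(h^{-i/2})$. By \eqref{slope} we have $\varPhi\ge3\eps/4$ on $\supp\chi'$, and $\chi=1$ on $[t_0,t_0+h]$. Set
\[
v=W\tilde v,\qquad\tilde v=\chi G\sum_{i<L}h^{i/2}\phi_i.
\]
The differential equations above, together with \eqref{hchoice}--\eqref{gauss}, give
\[
\|\partial_t^iz^\alpha\partial_z^\gamma\tilde v\|\le C_{i\alpha\gamma}\,h^{-(2M+1)\varLambda-1-i/2}.
\]
Thus, modulo $O(h^\infty)$, the function $v$ is semiclassically microlocalized in any fixed neighborhood of the segment. We may therefore use the normal form on $v$ and cut $v$ off to have compact support. Also $\|Av\|_{(\nu)}=O(h^\infty)$, and $\|\cdot\|_{(s)}$ is equivalent to $h^{-s}\|\cdot\|$ on $v$, $P^*v$ and $R^*v$, up to $O(h^\infty)$.

By \eqref{gauss} the term in $P^*v$ containing $\chi'$ is $O(h^{\varLambda/2-1})$, and so is the rest if $L$ is large. Now \eqref{apriori} gives
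\[
\|R^*v\|\le C_\kappa\bigl(h^{\varLambda/2-2\nu-1}+h^{\kappa-\nu-(2M+1)\varLambda-1}\bigr).
\]
Since $\nu$ does not depend on $\kappa$, we can choose $\kappa$ after $\varLambda$ so that the first term dominates.

Let $\sigma(t)$ be the scalar product in $x$ of $R^*v(t,\cdot)$ with $We^{-|z|^2/2}$. On $[t_0,t_0+h]$ the functions $\varPhi/h$, $\beta$ and $c$ are bounded, so $|\sigma'|\le C/h$ there. Averaging over $[t_0,t_0+h^{\varLambda/3}]$, we find
\[
|\sigma(t_0)|\le Ch^J,\qquad J=\varLambda/3-2\nu-1.
\]
On the other hand $v(t_0,\cdot)=We^{-|z|^2/2}$, so Taylor's formula and parity give
\begin{equation}\label{wick}
\sigma(t_0)\sim\pi^{(n-1)/2}\sum_ih^i\tilde s_i(t_0,w),\qquad\tilde s_i=s_i+\sum_{l<i}L_{i-l}s_l,
\end{equation}
where the $L_l$ are fixed differential operators in $w$ with constant coefficients. The polynomial $\sum_{i<J}h^i\tilde s_i(t_0,w)$ is thus $O(h_1^J)$ on $[h_1,2h_1]$, whence $|\tilde s_i(t_0,w)|\le Ch_1^{J-i}\le C\eps^{J-i}$. As $\varLambda$ is arbitrary, $\tilde s_i(t_0,w)=O(\eps^\infty)$.

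Finally, let $(t_0,w)$ be as in the theorem. Every point within distance $\eps^2$ of it lies in a $(4M,\eps/2)$-well of the slightly more general kind considered above. By \eqref{interp}, all derivatives of the $\tilde s_i$ are $O(\eps^\infty)$ at $(t_0,w)$. By the triangular relations in \eqref{wick} the same holds for the $s_i$, and hence for the terms of $R=(R^*)^*$. This proves Theorem~\ref{wells}.\qed

\appendix
\section{}

\noindent We collect two lemmas on division of symbols and the deformation lemma used in Section~\ref{secsuff}.

\begin{lem}\label{single}
Let $P$ be of principal type near $K$, and let $S$ be the set of characteristic points $\rho\in K$ at which $Q-PE_\rho$ is flat for some $E_\rho$. Then the remainder $R$ in any normal form \eqref{normal} is flat on $S\cap\varOmega$, and there is a single $E$ such that $Q-PE$ is flat on $S$.
\end{lem}

\begin{proof}
At $\rho\in S\cap\varOmega$ the operator $R-PE'$ is flat for some $E'$. For the principal symbols this means that $r=(\tau+if)e'$ as formal power series at $\rho$. The substitution $\tau=-if$ shows that $r$ is flat, and then so is $e'$. Subtracting these terms and repeating the argument, we find that $R$ is flat at $\rho$.

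Cover $K$ by finitely many conic sets in each of which either \eqref{normal} holds or $P$ is elliptic. Let $E_i$ be the corresponding quotients, and let $\sum\varTheta_i=I$ near $K$ be a subordinate microlocal partition of unity. For $E=\sum E_i\varTheta_i$ we have $Q-PE=\sum(Q-PE_i)\varTheta_i$ near $K$, and this is flat on $S$.
\end{proof}

\begin{lem}\label{divide}
If $R=O(|p|^\infty)$ near $K$, then $\WF(R-PE)\cap K=\emptyset$ for some $E$.
\end{lem}

\begin{proof}
Let $r$ be the principal symbol of $R$. All derivatives of $r/p$ are $O(|p|^\infty)$ where $p\ne0$, so $r/p$ extends by zero to a smooth function with the same property. Quantize it to get $E_0=O(|p|^\infty)$. In a fixed neighborhood of $K$, the operator $R-PE_0$ has lower order than $R$ and is still $O(|p|^\infty)$. Iterate and take an asymptotic sum.
\end{proof}

The last lemma combines two classical devices: the variation diminishing property of the Gaussian kernel~\cite{Ka}, and the construction of a smooth curve through a rapidly convergent sequence~\cite{KM}.

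\begin{lem}\label{curve}
Let $g_j\to g$ in $C^\infty(\R^{2n-1})$, where the $g_j$ are admissible and supported in the closed unit ball $B$. Let $J_l$ be the middle third of $[2^{-l},2^{1-l}]$. There are a subsequence $g_{j(l)}$ and a function $G\in C^\infty(B\times\R)$ such that $G(\cdot,y)$ is admissible in $B$ for all $y$, $G(\cdot,0)=g$, and $G(\cdot,y)=g_{j(l)}$ for $y\in J_l$.
\end{lem}

\begin{proof}
Let $u$ be admissible and supported in $B$. For each $w$ there is a $T\in[-1,1]$ with $(s-T)u(s,w)\le0$ for all $s$. Let $u^\sigma$ be the convolution of $u$ in $t$ with the Gaussian density $\gamma_\sigma$ of variance $\sigma^2$. It is smooth in $\sigma\ge0$, and $u^0=u$. For $|t|\le1$ and $\sigma>0$,
\[
\sigma^2\partial_tu^\sigma=\int(s-t)u(s,w)\gamma_\sigma(s-t)\,ds\le(T-t)u^\sigma\le2|u^\sigma|.
\]
Hence, for $\eps>0$, the function $u^{\sigma,\eps}=u^\sigma-\eps e^{3t/\sigma^2}$ has a strictly negative $t$ derivative at each of its zeros in $B$. This property implies admissibility, and it is open in $C^1(B)$. Letting $\eps\to0$ shows that $u^\sigma$ is admissible too.

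Join $g$ to $g_j$ by the five arcs
\[
g\longrightarrow g^\sigma\longrightarrow g^{\sigma,\eps}\longrightarrow g_j^{\sigma,\eps}\longrightarrow g_j^\sigma\longrightarrow g_j.
\]
The middle arc is a line segment, and on the others $\sigma$ or $\eps$ varies linearly. Reparametrize each arc by a fixed function that is constant near the ends. Choose first $\sigma$ small, then $\eps$ small, and then $j$ large. The path then consists of admissible functions. As a function of $(t,w)$ and the path parameter, it is as close to $g$ in $C^l$ as we wish.

On $[2^{-l},2^{1-l}]$ let $G$ run along this path in the first third, stay at $g_j$ in $J_l$, and return in the last third. Make the choices so that $\|G-g\|_{C^l}\le2^{-l}$ there and $j=j(l)>j(l-1)$. Put $G=g$ for all other $y$. Then $G-g$ is the sum of a series that converges in $C^\infty$, and $G$ has the stated properties.
\end{proof}

\end{document}
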